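\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Lie algebras whose invariant operations are Lie polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Describing the invariant operators on vector fields and other geometric
quantities is an old problem, see Kirillov's survey \cite{Ki}. Its
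algebraic form makes sense for any Lie algebra $L$. An \emph{invariant
operation} on $L$ is a multilinear map $\varphi:L^n\to L$, $n\geq1$, such
that
\begin{equation}\label{inv}
[y,\varphi(x_1,\dots,x_n)]=\sum_{i=1}^n\varphi(x_1,\dots,[y,x_i],\dots,x_n)
\qquad (x_i,y\in L).
\end{equation}
Every multilinear Lie polynomial defines such an operation. We call $L$
\emph{saturated} if it has no others. The base field is $\C$, and
operations on a linearly compact Lie algebra are assumed to be continuous.

Building on work of Molev \cite{Mo}, Dotsenko, Mashurov and Sartayev
\cite{DMS} recently proved that the Witt algebra $W_1=\Der\C[x]$ is
saturated. They also showed that no non-zero finite-dimensional Lie algebra
is. Among their open questions they point out that $W_1$ is the only
natural example known to them, and they propose to study the same problem
for other Lie algebras. Two earlier results concern vector fields in $d$
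variables. Markl \cite{Ma} proved that natural operations with at most $d$
arguments are Lie polynomials. Dzhumadil'daev \cite{D} found alternating
operations with more arguments, his $N$-commutators, which are not.

In this paper we solve the problem for the algebras in the classifications
of Cartan and of Mathieu, for vector fields on smooth affine varieties, and
for a large class of non-simple linearly compact algebras. Put
$\OO_r=\C[[t_1,\dots,t_r]]$ and $\ov W_r=\Der\OO_r$. A non-abelian minimal
closed ideal of a linearly compact Lie algebra always has the form
$\OO_r\hot S$ with $S$ simple (Theorem \ref{cg}).

\begin{theorem}\label{main}
Let $L$ be one of the following Lie algebras:
\begin{enumerate}
\item a linearly compact Lie algebra with a non-abelian minimal closed
ideal $\OO_r\hot S$ such that $r\leq1$ or $\dim S<\infty$;
\item a graded simple $\Z$-graded Lie algebra of finite growth;
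\item the Lie algebra $\Vect(X)$ of vector fields on a smooth irreducible
affine variety $X$ of positive dimension.
\end{enumerate}
Then $L$ is saturated if and only if $L\simeq\ov W_1$ in case $(1)$, and
$L\simeq W_1$ in cases $(2)$ and $(3)$.
\end{theorem}

Case (1) includes all simple linearly compact Lie algebras and all
infinite-dimensional primitive ones. It puts no condition on the rest of
$L$, which may have abelian ideals. Without finiteness assumptions the
answer is quite different.

\begin{theorem}\label{many}
The simple Lie algebra $W_\infty=\bigcup_d\Der\C[x_1,\dots,x_d]$ is
saturated. Moreover, every Lie algebra embeds in a simple saturated Lie
algebra.
\end{theorem}

The proof of Theorem \ref{main} has three steps. We begin with three
properties shared by all Lie polynomials (Lemma \ref{tests}). Next we
construct, on each simple algebra of Cartan type other than $\ov W_1$, an
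invariant operation that violates one of them (Section \ref{examples}).
For the general and special series the failure of saturation is not claimed
as new, in view of \cite{D}, but we give short direct proofs. The last step
treats a minimal ideal $I=\OO_r\hot S$ with $r\geq1$. Here we have no
control over $L/I$. We therefore build the operation on the whole of
$\Der I$, with values in $I$, and pull it back to $L$ (Section
\ref{ideals}). Determinants of jets are used throughout; they are familiar
from Gelfand--Fuks cohomology \cite{F} and from Razmyslov's work on
identities \cite{R}.

We do not obtain a classification of all saturated linearly compact Lie
algebras. Those to which case (1) does not apply, for instance those whose
minimal closed ideals are all abelian, remain undecided in general.

\section{Linearly Compact Lie Algebras}

\subsection{Minimal ideals}

We write $W_d$, $S_d$, $H_d$, $K_d$ for the general, special, Hamiltonian
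and contact algebras of polynomial vector fields in $d$ variables. A bar
denotes the formal completion.

\begin{theorem}[Cartan, see \cite{G2}, \cite{BDK}]\label{cartan}
A simple linearly compact Lie algebra $S$ is finite-dimensional or is one
of $\ov W_d$ $(d\geq1)$, $\ov S_d$ $(d\geq3)$, $\ov H_d$ $(d\geq2$ even$)$,
$\ov K_d$ $(d\geq3$ odd$)$. For $\ov S_d$ and $\ov H_d$ one has
$\Der S=S\oplus\C E$, where $E$ is the Euler vector field. In all other
cases $\Der S=S$.
\end{theorem}

In particular $[\Der S,\Der S]=S$. We use the following theorem of
Guillemin \cite{G1} in the form given in \cite[Sections 2.1 and 2.3]{FK}.

\begin{theorem}[Cartan--Guillemin]\label{cg}
Let $I$ be a non-abelian minimal closed ideal of a linearly compact Lie
algebra $L$. Then $I\simeq\OO_r\hot S$ with $S$ simple and linearly
compact, and
\[
\Der I=\ov W_r\ltimes(\OO_r\hot\Der S).
\]
The image $B$ of $L$ in $\ov W_r$ is transitive, that is, the values of its
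elements at the origin span $\C^r$.
\end{theorem}

We write an element of $\Der I$ as $u=(X,a)$. For $Y\in\ov W_r$ and
$\gamma\in\OO_r\hot\Der S$ we then have
\begin{equation}\label{gauge}
[Y,u]=([Y,X],Y(a)),\qquad [\gamma,u]=(0,[\gamma,a]-X(\gamma)).
\end{equation}

\subsection{Coinduced modules}

Let $L=\prod_j\g_j$ be $\ov W_d$ or $\ov K_d$ with its standard gradation,
and let $L_k=\prod_{j\geq k}\g_j$. For a finite-dimensional
$L_0/L_1$-module $V$ put $\Gamma(V)=\Hom_{U(L_0)}(U(L),V)$. As usual,
$\Gamma(\C)=\OO_d$. The adjoint module is $\Gamma(L/L_0)$ for $\ov W_d$ and
$\Gamma(L/L_{-1})$ for $\ov K_d$. A multilinear map with values in a module
is called invariant if it satisfies the analogue of \eqref{inv}.

\begin{lemma}\label{frob}
A continuous $L_0$-invariant multilinear map $\varphi_0:L^n\to V$ is the
value at the origin of a unique continuous $L$-invariant map
$\varphi:L^n\to\Gamma(V)$. If $\varphi_0$ is alternating, so is $\varphi$.
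\end{lemma}

\begin{proof}
Invariance forces $\varphi(x)(u)=\varphi_0(u\cdot x)$ for
$x\in L^{\otimes n}$ and $u\in U(L)$. This formula defines a map with the
required properties.
\end{proof}

\begin{lemma}\label{natural}
An invariant multilinear map from $W_d$ to $\ov W_d$ or to $\OO_d$ is a
polydifferential operator with constant coefficients. It commutes with all
formal changes of coordinates.
\end{lemma}

\begin{proof}
The map commutes with $E$, so it preserves the total degree. Degrees in
$W_d$ are at least $-1$, hence the value of the map at the origin depends
on finite jets of the arguments. Invariance under translations now gives
the first claim. The value at the origin is $L_0$-invariant. It is
therefore invariant under the group of jets of coordinate changes, which is
a connected algebraic group. The second claim follows from the uniqueness
in Lemma \ref{frob}.
\end{proof}

By Lemma \ref{natural}, such a map can be evaluated in \'etale coordinates
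on any smooth affine variety $X$ of dimension $d$. The result does not
depend on the coordinates. We obtain an invariant map from $\Vect(X)$ to
$\Vect(X)$ or to $\C[X]$. If the original map is non-zero, so is the new
one, because $\Vect(X)$ realizes all jets at a point.

\section{Invariant Operations}

\subsection{Obstructions}

\begin{lemma}\label{tests}
Let $f$ be an operation on a Lie algebra $L$ given by a multilinear Lie
polynomial of degree $n$.
\begin{enumerate}
\item $f$ commutes with every derivation of $L$.
\item $f$ vanishes if all its arguments lie in a subalgebra $H$ and two of
them lie in an abelian ideal of $H$.
\item If $f$ is alternating and $n\geq3$, then $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is clear. For (2), take a Lie monomial and its smallest
sub-bracket containing the two arguments. This is a bracket of two elements
of the abelian ideal, so it vanishes. For (3), write $f$ as a combination
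of left-normed monomials. The alternation of each of them is zero by the
Jacobi identity, and $f$ equals its own alternation.
\end{proof}

\begin{lemma}\label{quot}
A Lie algebra is not saturated if it has a non-zero finite-dimensional
quotient, or if it is a direct sum of two non-zero ideals. In the linearly
compact case the ideals involved are assumed closed.
\end{lemma}

\begin{proof}
In the first case we argue as in \cite{DMS}. There is a one-dimensional or
a finite-dimensional simple quotient. It gives a non-zero invariant
symmetric bilinear form $\beta$ on $L$. The operation $\beta(x,y)z$ is
non-zero at some triple $(x,x,x)$, against Lemma \ref{tests}(2). In the
second case the projection on a summand is a non-scalar unary operation.
\end{proof}

\subsection{The Cartan series and curves}\label{examples}

\begin{example}\label{exW}
Let $L=\ov W_d$ and $V=L/L_0$. Let $\g_1'\subset\g_1$ be the space of
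divergence-free fields. The subspace $\g_1'+L_2$ is $L_0$-stable, so
\[
F=L/(\g_1'+L_2)
\]
is an $L_0$-module of dimension $N=d^2+2d$. It has a filtration with
quotients $V$, $\g_0=\mathfrak{gl}(V)$ and $P=\g_1/\g_1'$. Here $P$ is a
submodule, and the divergence identifies it with $V^*$. Every element of
$L_0$ thus has trace zero on $F$, and $\Lambda^NF$ is the trivial module.
We get a surjective homomorphism of $L_0$-modules
\[
\Lambda^{N-1}F\simeq F^*\otimes\Lambda^NF\longrightarrow P^*\simeq V .
\]
By Lemma \ref{frob} it yields a non-zero alternating invariant operation on
$\ov W_d$ with $d^2+2d-1$ arguments. For $d\geq2$ this is not a Lie
polynomial, by Lemma \ref{tests}(3).

For $d=1$, the isomorphism $\Lambda^3F\simeq\C$ shows in the same way that
the Wronskian
\begin{equation}\label{wr}
h(f_1\partial,f_2\partial,f_3\partial)
=\det\bigl(f_i^{(j-1)}\bigr)_{i,j=1}^3
\end{equation}
is an invariant map from $\ov W_1$ to $\OO_1$.
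\end{example}

\begin{example}\label{exK}
Let $L=\ov K_d$ with $d=2m+1\geq3$. Then $\dim\g_{-2}=1$, the space
$V=\g_{-1}$ has dimension $2m$, and $\g_0$ is the sum of $\mathfrak{sp}(V)$
and the line spanned by the grading element. As an
$\mathfrak{sp}(V)$-module, $\g_1=S^3V\oplus V$. Consider the $L_0$-module
\[
F=L/(S^3V+L_2).
\]
The elements of $\mathfrak{sp}(V)$ and of $L_1$ have trace zero on $F$. The
grading element has trace $-2-2m+2m=-2$. Hence the top exterior power of
$F$ is isomorphic to $L/L_{-1}$. Lemma \ref{frob} gives a non-zero
alternating invariant operation with $\dim F\geq3$ arguments. Again it is
not a Lie polynomial.
\end{example}

\begin{example}\label{exSH}
Realize $\ov H_d$ as $\OO_d/\C$ with the Poisson bracket. The operation
\[
(f_1,f_2,f_3,f_4)\mapsto\{f_1,f_2\}\{f_3,f_4\}
\]
is invariant. It is non-zero, since $\{p,q\}\{p,q^2\}=2q$. A homogeneous
polynomial of degree $j$ has degree $j-2$ in $\ov H_d$, so the operation
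raises the total degree by $2$.

Identify $\ov S_d$ with the closed $(d-1)$-forms by $X\mapsto\iota_X\omega$,
where $\omega$ is the volume form. The operation
\[
(X_1,\dots,X_d,Y,Z)\mapsto
\mathrm{d}\bigl(\omega(X_1,\dots,X_d)\,\iota_Y\iota_Z\omega\bigr)
\]
is invariant and raises the total degree by $d$. It is non-zero for
$X_1=t_2\partial_1$, $X_i=\partial_i$ $(i\geq2)$, $Y=\partial_2$,
$Z=\partial_1$.

Neither operation commutes with the derivation $\ad E$. By Lemma
\ref{tests}(1), neither is a Lie polynomial.
\end{example}

The operations in these three examples are continuous and homogeneous. They
therefore restrict to non-zero operations on the polynomial algebras $W_d$,
$K_d$, $H_d$, $S_d$, and the same arguments apply there.

\begin{proposition}\label{curves}
If $X$ is a smooth irreducible affine curve other than the affine line,
then $\Vect(X)$ is not saturated.
\end{proposition}

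\begin{proof}
Put $L=\Vect(X)$. By Lemma \ref{natural}, the Wronskian \eqref{wr} defines
an invariant map $h:L^3\to\C[X]$. We claim that its values span $\C[X]$.
For $Y\in L$ and $g\in\C[X]$ we have
\[
h(Y,gY,g^2Y)=2\,Y(g)^3,
\]
as one checks in a formal coordinate in which $Y=\partial$. Replace $Y$ by
$fY$, and recall that $\C[X]$ is spanned by cubes. It follows that the span
of the values of $h$ contains the ideal generated by all $Y(g)^3$. These
functions have no common zero, which proves the claim.

Since $X$ is not the affine line, its first de Rham cohomology is non-zero.
Choose a non-zero linear form $\lambda$ on $\Omega^1(X)$ that vanishes on
exact forms, and put
\[
\beta(Y_1,\dots,Y_6)=
\lambda\bigl(h(Y_1,Y_2,Y_3)\,\mathrm{d}h(Y_4,Y_5,Y_6)\bigr).
\]
The form $\beta$ is non-zero by the claim. It is invariant because Lie
derivatives of $1$-forms on a curve are exact. So
$\beta(Y_1,\dots,Y_6)Z$ is an invariant operation.

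Suppose that it is a Lie polynomial. Then it is a differential operator of
order at most $6$ in each argument. Let $\mathfrak m_p$ be the ideal of a
point $p$, and take $Z$ with $Z(p)\neq0$. Evaluating at $p$, we see that
$\beta$ vanishes whenever $Y_1\in\mathfrak m_p^7L$. But
$\mathfrak m_p^7L+\mathfrak m_q^7L=L$ for $p\neq q$. Hence $\beta=0$, a
contradiction.
\end{proof}

\section{Saturated Lie Algebras}

\subsection{Operations with values in a minimal ideal}\label{ideals}

In this subsection $L$, $I=\OO_r\hot S$ and $B$ are as in Theorem \ref{cg}.
Let $\ov L$ be the image of $L$ in $\Der I$. It contains $\ad I$, which we
identify with $I$.

Let $\psi$ be an invariant operation on $\Der I$ with values in $I$. Its
composition with $L\to\Der I$ is an invariant operation on $L$, since
$I\subset L$. If this composition is a Lie polynomial, then the same
polynomial gives $\psi$ on $\ov L$. To show that $L$ is not saturated, it
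therefore suffices to find a $\psi$ whose restriction to $\ov L$ is not a
Lie polynomial. The operations below are continuous, since they are built
from derivatives, products and brackets.

\begin{proposition}\label{r1}
If $r=1$, then $L$ is not saturated.
\end{proposition}

\begin{proof}
By Lemma \ref{quot} we may assume that $\dim B=\infty$. Then $B$ contains
vector fields vanishing to arbitrarily high order at the origin. It also
contains a field that does not vanish there, and bracketing with this field
lowers a positive order by exactly one. So $B$ contains fields $X_1,X_2,X_3$
of orders $0,1,2$. Their Wronskian \eqref{wr} is invertible in $\OO_1$.

For $u_i=(Y_i,a_i)\in\Der I$ put
\[
\psi(u_1,\dots,u_5)=\sum_{\sigma}\sgn(\sigma)\,
h(Y_{\sigma1},Y_{\sigma2},Y_{\sigma3})\,[a_{\sigma4},a_{\sigma5}],
\]
where $\sigma$ runs over the permutations of $\{1,\dots,5\}$. The values
lie in $I$ because $[\Der S,\Der S]=S$. The map is $\ov W_1$-invariant, by
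\eqref{gauge} and the invariance of $h$.

Let $\gamma\in\OO_1\hot\Der S$ and write $Y_i=f_i\partial$. By
\eqref{gauge}, the two sides of \eqref{inv} for $y=\gamma$ differ, up to a
constant factor, by
\[
\sum_\sigma\sgn(\sigma)\,h(Y_{\sigma1},Y_{\sigma2},Y_{\sigma3})\,
f_{\sigma4}\,[\partial\gamma,a_{\sigma5}].
\]
For fixed $\sigma5$, the sum over the other four indices is a multiple of
the determinant with rows $f,f',f'',f$. It vanishes, so $\psi$ is
invariant.

Now take $u_1,u_2,u_3\in\ov L$ lying over $X_1,X_2,X_3$, and non-commuting
$u_4,u_5\in I$. Then
\[
\psi(u_1,\dots,u_5)=12\,h(X_1,X_2,X_3)\,[u_4,u_5]\neq0 .
\]
Since $\psi$ is alternating, Lemma \ref{tests}(3) completes the proof.
\end{proof}

The proof just given uses the fact that $B$ has only one
infinite-dimensional possibility. For larger $r$ we draw the necessary
invariants from $I$ instead. For $j\in\Z$, let $\Delta^j$ be the
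$\ov W_r$-module $\OO_r$ with the action
\[
Y\cdot s=Y(s)-j(\dv Y)s .
\]
Multiplication $\Delta^i\times\Delta^j\to\Delta^{i+j}$ is invariant. So is
the determinant $\delta(X_1,\dots,X_r)\in\Delta^1$ of $r$ vector fields.

\begin{lemma}\label{wronsk}
Let $r\geq1$, $k=3(r+1)$ and $m=\binom{k+r}{r}$. The determinant
\[
w(s_1,\dots,s_m)=\det\bigl(\partial^\alpha s_i\bigr)_{|\alpha|\leq k,\ 1\leq i\leq m}
\]
is a non-zero invariant map $(\Delta^2)^m\to\Delta^{-m}$.
\end{lemma}

\begin{proof}
Let $Y=\sum_iY^i\partial_i$ and $s\in\Delta^2$. By the Leibniz rule,
\[
\partial^\alpha(Y\cdot s)=Y(\partial^\alpha s)
+\sum_{|\beta|\leq|\alpha|}c_{\alpha\beta}\,\partial^\beta s,
\qquad
c_{\alpha\alpha}=\sum_i\alpha_i\,\partial_iY^i-2\dv Y,
\]
with $c_{\alpha\beta}$ independent of $s$. The multi-indices with
$|\alpha|\leq k$ correspond to the monomials of degree $k$ in $r+1$
variables. By symmetry, $\sum_\alpha\alpha_i=mk/(r+1)=3m$ for each $i$. The
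matrix $(c_{\alpha\beta})$ therefore has trace $m\dv Y$, and
\[
\sum_iw(s_1,\dots,Y\cdot s_i,\dots,s_m)=Y(w)+m(\dv Y)\,w .
\]
This is the asserted invariance. If the $s_i$ are the monomials of degree
at most $k$, then $w$ does not vanish at the origin.
\end{proof}

\begin{proposition}\label{current}
If $r\geq1$ and $\dim S<\infty$, then $L$ is not saturated.
\end{proposition}

\begin{proof}
Here $\Der I=\ov W_r\ltimes I$, and so $\ov L=B\ltimes I$. For
$u_i=(X_i,a_i)\in\Der I$ put
\[
v(u_0,\dots,u_r)=\sum_{i=0}^r(-1)^i\,
\delta(X_0,\dots,\widehat{X_i},\dots,X_r)\,a_i\ \in\ \Delta^1\otimes S .
\]
This map is $\ov W_r$-invariant. By Cramer's rule,
\[
\sum_i(-1)^i\delta(X_0,\dots,\widehat{X_i},\dots,X_r)X_i=0 .
\]
Hence the terms $X_i(\gamma)$ in \eqref{gauge} cancel, and $v$ is also
invariant under $I$.

Let $\kappa$ be the Killing form of $S$, extended $\OO_r$-bilinearly. We
regard each $\Delta^j$ as a $\Der I$-module on which $I$ acts trivially.
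Take $2m+1$ copies $v_0,v_1,v_1',\dots,v_m,v_m'$ of $v$ and $m-1$ copies
$\delta_1,\dots,\delta_{m-1}$ of $\delta$, all in disjoint sets of
arguments. Each $\kappa(v_i,v_i')$ is an invariant map to $\Delta^2$.
Define
\[
\psi=w\bigl(\kappa(v_1,v_1'),\dots,\kappa(v_m,v_m')\bigr)\,
\delta_1\cdots\delta_{m-1}\,v_0 .
\]
By Lemma \ref{wronsk}, the weights of the factors add up to
$-m+(m-1)+1=0$. Thus $\psi$ is an invariant operation on $\Der I$ with
values in $\OO_r\otimes S=I$.

Choose $e\in S$ with $\kappa(e,e)=1$. The subspace
$H=B\ltimes(\OO_r\otimes e)$ is a subalgebra of $\ov L$, and
$\OO_r\otimes e$ is an abelian ideal of $H$. Since $B$ is transitive, there
are $X_1,\dots,X_r\in B$ such that $D=\delta(X_1,\dots,X_r)$ is invertible.
Evaluate every copy of $\delta$ on these fields, and every copy of $v$ on a
tuple $(f\otimes e,X_1,\dots,X_r)$, with its own $f\in\OO_r$. On such a
tuple $v$ takes the value $Df\otimes e$. The $m$ arguments of $w$ can
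therefore be made arbitrary, and we obtain a non-zero value of $\psi$. All
the arguments of $\psi$ lie in $H$, and $2m+1$ of them lie in
$\OO_r\otimes e$. By Lemma \ref{tests}(2), $\psi$ is not a Lie polynomial
on $\ov L$.
\end{proof}

\subsection{The classification theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The algebra $W_1$ is saturated by \cite[Theorem 4.1]{DMS}. A continuous
invariant operation on $\ov W_1$ preserves the total degree, so it
restricts to $W_1$. There it is a Lie polynomial, and by continuity the
same polynomial represents it on $\ov W_1$. Thus $\ov W_1$ is saturated as
well. Conversely, suppose that $L$ is saturated.

(1) Propositions \ref{r1} and \ref{current} give $r=0$, so that $I=S$ is
simple. The image of $L$ in $\Der S$ equals $S$. Otherwise, by Theorem
\ref{cartan}, $L$ would have a one-dimensional quotient, against Lemma
\ref{quot}. It follows that $L$ is the direct sum of $S$ and its
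centralizer. Applying Lemma \ref{quot} again, we find that $L=S$ and
$\dim S=\infty$. Examples \ref{exW}, \ref{exK} and \ref{exSH} exclude every
algebra of Theorem \ref{cartan} except $\ov W_1$.

(2) By Mathieu's theorem \cite{M}, $L$ is a finite-dimensional simple Lie
algebra, a possibly twisted loop algebra, one of $W_d$, $S_d$, $H_d$,
$K_d$, or $\Der\C[t,t^{-1}]$. The first two kinds have non-zero
finite-dimensional quotients, and Lemma \ref{quot} applies. The last
algebra is excluded by Proposition \ref{curves}. The examples of Section
\ref{examples} leave only $W_1$.

(3) Suppose that $d=\dim X\geq2$. By Lemma \ref{natural}, the operation of
Example \ref{exW} defines a non-zero alternating invariant operation on
$\Vect(X)$ with $d^2+2d-1\geq7$ arguments. This contradicts Lemma
\ref{tests}(3). So $X$ is a curve, and it is the affine line by Proposition
\ref{curves}.
\end{proof}

\subsection{Large saturated algebras}

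The two assertions of Theorem \ref{many} are proved in the next two
propositions. Both use the following observation. The multilinear Lie
polynomials of degree $n$ form a finite-dimensional space. Those that agree
with a given operation $\varphi$ on a given $n$-tuple form an affine
subspace, possibly empty. So if $\varphi$ agrees with some Lie polynomial
on each finite set of $n$-tuples, then $\varphi$ is a Lie polynomial.

\begin{proposition}
The Lie algebra $W_\infty$ is simple and saturated.
\end{proposition}

\begin{proof}
It is simple because it is an increasing union of simple algebras. Let
$\varphi$ be an invariant operation with $n$ arguments, and let the
arguments lie in $W_d$. For $j>d$ they commute with $\partial_j$ and
$x_j\partial_j$. So does the value of $\varphi$, which therefore lies in
$W_d$.

By Lemma \ref{natural}, the real and imaginary parts of $\varphi|_{W_d}$
are natural differential operators on $d$-dimensional manifolds. Markl
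\cite{Ma} proved that for $d\geq n$ every natural $n$-linear operator from
vector fields to vector fields is a linear combination of iterated Lie
brackets. Hence $\varphi$ is a Lie polynomial on $W_d$ for each $d\geq n$,
and the observation above applies.
\end{proof}

A Lie algebra $L$ is \emph{existentially closed} if every finite system of
equations and inequations with coefficients in $L$ that has a solution in
some Lie algebra containing $L$ already has one in $L$. By the standard
chain construction, every Lie algebra embeds in such an algebra.

\begin{proposition}
An existentially closed Lie algebra $L$ is simple and saturated.
\end{proposition}

\begin{proof}
Simplicity is well known. By \cite{LS}, any derivation from a subalgebra of
$L$ into $L$ becomes inner in some Lie algebra containing $L$. So the
equation $[t,a]=b$ has a solution in $L$ whenever $a\neq0$.

Let $\varphi$ be an invariant operation with $n$ arguments. We first show
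that $z=\varphi(x_1,\dots,x_n)$ always lies in the subalgebra $H$ generated
by the $x_i$. Suppose not. In $L\ltimes(U(L)\otimes_{U(H)}\C)$ the element
$t=1\otimes1$ satisfies $[t,x_i]=0$ for all $i$, while $[t,z]\neq0$ by the
Poincar\'e--Birkhoff--Witt theorem. An element with these properties then
exists in $L$, contradicting \eqref{inv}.

Now take finitely many tuples $y^a=(y^a_1,\dots,y^a_n)\in L^n$, and
consider the following system in the unknowns $x_i$, $s_i$, $t_i^a$:
\[
[s_i,x_j]=\delta_{ij}x_j,\qquad
[t^a_i,x_j]=\delta_{ij}y^a_i,\qquad
[t^a_i,y^a_j]=0 .
\]
Let $G$ be the free product of $L$ with the free Lie algebra on
$x_1,\dots,x_n$. The system has a solution in $G\rtimes\Der G$: take for
$s_i$ and $t_i^a$ the derivations that vanish on $L$ and act on the $x_j$
as prescribed. Hence it has a solution in $L$, which we denote by the same
letters.

By the previous step, $\varphi(x_1,\dots,x_n)$ is a sum of multihomogeneous
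Lie polynomials in the $x_i$. Such a polynomial is a joint eigenvector of
the operators $\ad s_i$, and its eigenvalues are its multidegree. By
\eqref{inv}, all the eigenvalues of $\varphi(x_1,\dots,x_n)$ equal $1$.
Therefore $\varphi(x_1,\dots,x_n)=f(x_1,\dots,x_n)$ for a multilinear Lie
polynomial $f$.

Apply $\ad t_1^a,\dots,\ad t_n^a$ in turn to the equality
$(\varphi-f)(x_1,\dots,x_n)=0$. By \eqref{inv}, the $i$-th step replaces
$x_i$ by $y_i^a$ and changes nothing else. We get
$\varphi(y^a)=f(y^a)$ for every $a$. Thus $\varphi$ agrees with a Lie
polynomial on each finite set of tuples, and the proof is complete.
\end{proof}

\end{document}
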